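\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bm}{\mathbf m}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\PP}{\mathbb P}

\title{Universality of the Airy stretched exponential\\
for phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of tree-child networks contains the factor
$\exp(a_1(3n)^{1/3})$, where $a_1$ is the largest zero of the Airy
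function. We prove that such a factor is universal. Consider binary
phylogenetic networks whose arcs carry finitely many colours, subject
to weighted rules at the vertices. Under connectivity and grafting
hypotheses, the networks with $n$ unlabelled leaves and
$k=\alpha n+O(1)$ reticulations have total weight
\[
 n^k\exp\{\lambda n+(a_1J+o(1))n^{1/3}\},\qquad 0<J<\infty,
\]
at every interior density $\alpha$ where the growth rate obeys a
Lipschitz upper bound. The rate $\lambda$ is the value of an explicit
variational problem, and $J$ is an explicit integral along a maximizer.

The theorem covers every class defined by local conditions that are
stable under adding leaves, at almost every density and with networks
weighted by their symmetries. For tree-sibling networks it gives the
exponential growth and the stretched exponential of the ordinary count
at every density. No counting recurrence is used.
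\end{abstract}

\tableofcontents

\section{Introduction}
The enumeration of trees rests on a universality theorem. By work of
Drmota, Lalley and Woods \cite{Drm97,Lal93,Woo97}, a family of trees
described by a finite, strongly connected, nonlinear system of rules
has counts asymptotic to $c\gamma^nn^{-3/2}$, up to periodicity.
Phylogenetic networks with many reticulations have instead been counted
one class at a time. This paper proves a universality theorem for them.

For tree-child networks, Fuchs, Yu and Zhang \cite{FYZ21} found the
factor $\exp(a_1(3n)^{1/3})$, where $a_1=-2.338\ldots$ is the largest
zero of $\Ai$. They adapted the method of Elvey Price, Fang and Wallner
for compacted trees \cite{EFW21}. The estimate was extended to
$d$-combining networks in \cite{CFLLWY24}. Pons Viver \cite{PV26}
determined the amplitude and three corrections, and Maci\'a and Stufler
\cite{MS26} independently obtained an expansion to all orders. Each of
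these results starts from an exact recurrence in two indices.

Less is known without such a recurrence. For reticulation-visible
networks, \cite{PV26} obtains the exponential growth from a variational
problem. Its logarithmic error, $O(n^{2/3}\log^{2/3}n)$, is too large to
detect an Airy factor. For tree-sibling networks \cite{CLRV08}, we know
of no earlier asymptotic formula beyond the range $k=o(\sqrt n)$, where
almost all networks are tree-child \cite{YZ26}. This class already has
two kinds of reticulation arc, and a general local class has many. The
natural exploration process then has several coordinates, all of which
must stay nonnegative.

\subsection{The principal results}
A \emph{system} consists of a finite set $\mathcal C$ of colours, a root
colour $c_0$, and finitely many rules $\tau$ with weights $w_\tau>0$.
Leaf rules, tree rules and reticulation rules have the respective forms
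\[
 c\to\varnothing,\qquad c\to(c',c''),\qquad \{c,c'\}\to c''.
\]
The set of tree rules is closed under exchanging the two outputs. This
is a weighted DAG automaton in the spirit of \cite{CDGLS18}. Let
$\iota_\tau$ and $\beta_\tau$ be the vectors counting the inputs and
outputs of $\tau$ by colour.

A \emph{fragment} is a finite acyclic digraph with coloured arcs in which
every vertex obeys a rule and the outgoing arcs of each vertex are
ordered. It may have \emph{open} arcs: an \emph{input} has no tail, and
an \emph{output} has no head. Its weight is the product of its rule
weights. Its \emph{size} $(n,k)$ counts its leaves and reticulations. A
\emph{network} is a fragment whose only open arc is an input of colour
$c_0$. Write $\bar A_{n,k}$ for the total weight of the isomorphism
classes of networks of size $(n,k)$, and $A_{n,k}$ for that of the
\emph{simple} ones, which have no parallel arcs.

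We assume that the following hold for some colour $g$ and integer $r$.
\begin{enumerate}[label=(H\arabic*)]
\item Write $c\leadsto c'$ if some rule has input $c$ and output $c'$.
This digraph on $\mathcal C$ is strongly connected. There is a
reticulation rule, and there are infinitely many simple networks.
\item Every rule occurs in a \emph{pendant pattern}. This is a fragment
which is a tree as an undirected graph, has no outputs, and has all its
inputs coloured $g$.
\item Take any fragment with a single input, coloured $c_0$, and with all
outputs coloured $g$. Every directed path of $r$ non-open arcs contains
an arc on which one can \emph{graft}. To graft is to subdivide the arc
and attach trees, creating exactly one new output, coloured $g$. At most
$r$ vertices are added, none of them a reticulation. Non-open arcs within
distance $r$ may be recoloured, and the result must be a fragment.
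\end{enumerate}

A vector $(p_\tau)$ is \emph{balanced} if
$\sum_\tau p_\tau(\beta_\tau-\iota_\tau)=0$. Its size is defined by
linearity. A density $\alpha$ is \emph{admissible} if some strictly
positive balanced vector has size $(1,\alpha)$. The admissible
densities, if any, form an open interval or a single point.

\begin{theorem}[Airy universality]\label{thm:main}
Assume \textup{(H1)--(H3)}. Let $\alpha$ be admissible, and let
$n\to\infty$ with $k=\alpha n+O(1)$ and $\bar A_{n,k}>0$. Then
$n^{-1}(\log A_{n,k}-k\log n)$ has a finite limit $\lambda(\alpha)$.
Call $\alpha$ \emph{regular} if, for some $C$,
\begin{equation}\label{eq:regular}
 \lambda(\alpha')\le\lambda(\alpha)+C|\alpha'-\alpha|
 \quad\text{for all admissible $\alpha'$ near $\alpha$.}
\end{equation}
For regular $\alpha$ there is $0<J(\alpha)<\infty$ such that
\begin{equation}\label{eq:main}
 \boxed{\ \log A_{n,k}=k\log n+\lambda(\alpha)n
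        +\bigl(a_1J(\alpha)+o(1)\bigr)n^{1/3}.\ }
\end{equation}
The same expansion holds for $\bar A_{n,k}$. Moreover, $\lambda(\alpha)$
is the maximum of the action \eqref{eq:action}, and $J(\alpha)$ is the
integral \eqref{eq:J} along one of its maximizers.
\end{theorem}

Regularity is automatic when only one density is admissible, as happens
for maximally reticulated tree-child networks.

For the next result, a class of networks is \emph{local} if it restricts
what each reticulation sees within a fixed distance in the universal
cover. It is \emph{leaf-closed} if these restrictions are preserved when
a leaf is attached to an arc. Section~\ref{sec:local} gives the precise
definitions. Tree-child, tree-sibling, stack-free and unrestricted
networks are examples.

\begin{theorem}[Local classes]\label{thm:local}
Let $\mathcal K$ be a leaf-closed local class containing a network with
a reticulation. Let $\alpha^*\in(0,\infty]$ be the limit superior of
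$k/n$ over its members as $n+k\to\infty$. Let $K_{n,k}$ count its simple
leaf-labelled members of size $(n,k)$, each with weight
$1/|\mathrm{Aut}|$. For almost every $\alpha\in(0,\alpha^*)$, and for
every sufficiently small $\alpha>0$,
\begin{equation}\label{eq:local}
 \log K_{n,k}=(n+k)\log n+(\lambda(\alpha)-1)n
       +\bigl(a_1J(\alpha)+o(1)\bigr)n^{1/3}
\end{equation}
when $k=\alpha n+O(1)$, where $0<J(\alpha)<\infty$.
\end{theorem}

A network is \emph{tree-sibling} if every reticulation has a sibling
which is not a reticulation.

\begin{corollary}\label{cor:sibling}
For every $\alpha>0$, the number of simple binary tree-sibling networks
with $n$ labelled leaves and $k=\alpha n+O(1)$ reticulations satisfies
\eqref{eq:local}.
\end{corollary}

The proof cuts the exploration of a network into blocks of slightly
more than $n^{2/3}$ steps. In a typical block, the positivity constraints
reduce to one constraint along a Perron eigenvector. Their probability
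is then close to that of a Brownian bridge staying above a parabola.
The logarithm of this probability has one part proportional to the scale
of the block and one proportional to its cube root. Reusing the same
blocks at different values of $n$ separates the two parts.

\subsection{Conventions and scope}
Constants $C$ may change from line to line. They depend only on the
system, on $\alpha$, and on the bound for $|k-\alpha n|$. Vector
inequalities are coordinatewise, $|\cdot|$ is the $\ell^1$ norm, and
$\mathbf e_c$ is a unit vector.

Several tools come from earlier work. Coding by one sequence per colour
follows the treatment of multitype forests by Chaumont and Liu
\cite{CL16}. Lemma~\ref{lem:joyal} uses Joyal's cycle-to-path map
\cite{Joy81}. Lemma~\ref{lem:pattern} adapts the pendant-appearance
argument of McDiarmid, Steger and Welsh \cite{MSW05}. The link between
parabolic barriers and the Airy operator is classical \cite{Gro89,FS05}.
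Our action extends the one in \cite[Section~10]{PV26} to several colours.

Formula~\eqref{eq:main} is not a multiplicative equivalent, and for the
total tree-child count it is weaker than \cite{FYZ21,PV26,MS26}. We do
not claim that the maximizer is unique in general.

\section{Words, tables and the exponential order}\label{sec:words}

\subsection{Depth-first words and the two functionals}
Let $\mathcal P$ be the set of input colours of reticulation rules. We
use a letter $E_c$ for each $c\in\mathcal P$, and a letter $(\tau,c)$ for
each rule $\tau$ and each of its input colours $c$. Either kind of
letter $b$ has colour $c(b)=c$. Its weight and output $(w_b,\beta_b)$
are $(1,0)$ for $E_c$ and $(w_\tau,\beta_\tau)$ for $(\tau,c)$. If $\tau$
is a reticulation rule, we call $b=(\tau,c)$ a \emph{reticulation letter}
and write $c'(b)$ for the other input. For a vector $x$ of letter
counts put
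\[
 m_c[x]=\sum_{c(b)=c}x_b,\quad U_c[x]=\sum_{c'(b)=c}x_b,\quad
 N_c[x]=x_{E_c}-U_c[x],\quad
 Q[x]=\sum_bx_b(\beta_b-\mathbf e_{c(b)}).
\]
The vectors $U$ and $N$ are indexed by $\mathcal P$.

Explore a network with a stack which initially holds the root arc. Each
step removes the top arc, of colour $c$ say. If its head has another
incoming arc not yet removed, write $E_c$. The arc is then
\emph{pending} until the other one is removed. Otherwise write
$(\tau,c)$, where $\tau$ is the rule of the head, and push the outgoing
arcs with the left one on top. There are $2n+3k-1$ steps.

After a prefix with counts $x$, the \emph{queue}
$Q=\mathbf e_{c_0}+Q[x]$ counts the arcs in the stack, and $N=N[x]$
counts the pending arcs. We use these formulas for arbitrary words.
The networks with a given word are obtained by choosing, at each
reticulation letter $b$, any one of the $N_{c'(b)}$ pending arcs.

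A \emph{profile} is a family of nondecreasing functions $X_b\ge0$ on
$[0,2+3\alpha]$ with $\sum_bX_b(t)=t$, $Q[X]=0$ and $N[X]\ge0$. At the
final time we require $N[X]=0$ and size $(1,\alpha)$. Put
$\pi_b=\dot X_b/m_{c(b)}[\dot X]$. The action is
\begin{equation}\label{eq:action}
 \mathcal S(X)=\int\Bigl\{\sum_b\dot X_b\log\frac{w_b}{\pi_b}
   +\sum_{c\in\mathcal P}U_c[\dot X]\log N_c[X]\Bigr\}\,dt
   \in[-\infty,\infty).
\end{equation}
When all $\dot X_b>0$, the matrix with rows $\sum_{c(b)=c}\pi_b\beta_b$
is irreducible. Its Perron root is one because $Q[\dot X]=0$. Let $l$ be
its right Perron vector. When also $N[X]>0$ in the interior, define
\begin{equation}\label{eq:J}
 \mathcal J(X)=\int\Bigl(\frac{2\kappa^2}{\sigma^2}\Bigr)^{1/3}dt,
 \qquad
 \begin{aligned}
 \kappa&=\frac12\sum_{b\text{ reticulation}}
     \frac{\dot X_b\,\dot X_{E_{c'(b)}}}{N_{c'(b)}[X]}\;l\cdot\beta_b,\\
 \sigma^2&=\sum_b\dot X_b\,(l\cdot\beta_b-l_{c(b)})^2 .
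 \end{aligned}
\end{equation}
This does not depend on the normalization of $l$.

\subsection{Tables and routes}
A \emph{table} has one row of cells for each colour. The cells are
partitioned into vertices. Each vertex carries a rule $\tau$ and has
$\iota_{\tau,c}$ cells in row $c$. Let $\bm$ be the vector of row
lengths. For $0\le\bt\le\bm$, read the first $t_c$ cells of each row
$c$ and put
\[
 Q(\bt)=\mathbf e_{c_0}-\bt
   +\sum_{\text{vertices with all cells read}}\beta_\tau .
\]
A \emph{route with slack $s$} is an increasing lattice path from $0$ to
$\bm$ such that $Q_c\ge1-s$ before each step in direction $c$. A
\emph{route} has slack zero.

\begin{lemma}\label{lem:route}
A route with slack $s$ exists if and only if every $\bt\ne\bm$ has a
colour $c$ with $t_c<m_c$ and $Q_c(\bt)\ge1-s$. Networks are in
weight-preserving bijection with the tables that have a route and
satisfy $Q(\bm)=0$.
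\end{lemma}
\begin{proof}
If the condition holds, any greedy choice of steps reaches $\bm$.
Conversely, consider the first step of a route that leaves $[0,\bt]$.
It goes in some direction $c$ from a point $\bt'\le\bt$ with $t'_c=t_c$.
Hence $Q_c(\bt)\ge Q_c(\bt')\ge1-s$.

Given a network, list the arcs of each colour in order of removal and
group them by their heads. The exploration is a route. To invert this
map, run the exploration and send each removed arc to the next cell of
its row. No row runs out, because $Q(\bm)=0$. By the first assertion,
the stack is not empty before $\bm$.
\end{proof}

The first assertion applies equally to paths between the two corners of
a smaller box.

\subsection{Completion to a simple network}
Call $(n,k)$ \emph{eligible} if it differs from the size of a network by
the size of an integer balanced vector. The rule counts of any two
networks differ by such a vector. Eligible pairs occur with bounded gaps
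within a bounded distance of the ray $k=\alpha n$. If only one density
is admissible, all eligible pairs lie on one line of slope $\alpha$.
The estimates in this section are uniform for $\alpha$ in a compact set
of admissible densities.

A \emph{schedule} prescribes the colour of the next letter as a function
of the preceding letters. Depth-first words follow a common schedule.

\begin{lemma}[Completion]\label{lem:complete}
For each $C_0$ there is $C_1$ with the following property. Let $s\ge1$
be an integer, let $D\ge C_1s$, and let $(n,k)$ be eligible with $n\ge2$
and $k=O(n)$. Let $\mathcal W$ be a set of words following one schedule.
Suppose that all prefixes have $Q,N\ge-s\one$. Suppose that each whole
word has $|Q|+|N|\le C_0s$ and has size within $C_0s$ of
$(n,k)-D(1,\alpha)$. Then
\begin{equation}\label{eq:complete}
 \sum_{\omega\in\mathcal W}w(\omega)\prod_b(N_{c'(b)}+s)
 \le n^{O(D)}A_{n,k}.
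\end{equation}
The product runs over the reticulation letters of $\omega$, with $N$
evaluated just before the letter.

The same bound holds for the weight of a set of tables with common row
lengths, routes with slack $s$, $|Q(\bm)|\le C_0s$, and sizes as above.
\end{lemma}
\begin{proof}
\emph{Closing open arcs.} By (H1), some simple network has a directed
path of $r$ non-open arcs. Repeated grafting gives, for each $j\ge1$, a
simple fragment with $O(j)$ vertices and $j$ outputs of colour $g$ with
distinct tails. Cutting a pendant pattern at an arc of colour $c$ gives
one piece which supplies such an arc and one which absorbs it. All other
open arcs of these pieces are inputs of colour $g$. By using a separate
piece for each open end, we can therefore extend any simple fragment
with $O(s)$ open arcs to a simple network with $O(s)$ further vertices.

\emph{Adjusting the size.} Before this extension, add to the fragment a
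reserve of $C$ isolated arcs of each colour. Suppose that the resulting
network falls short of $(n,k)$ by $D(1,\alpha)+O(s)$. By eligibility,
this deficit is the size of an integer balanced vector. We may take the
vector to be $D\mathbf p+O(s)$, where $\mathbf p>0$ witnesses
admissibility. For large $C_1$ it is nonnegative, and by Gordan's lemma
it is a sum of bounded nonnegative integer balanced vectors.

Cut the reserve arcs and insert these summands in turn, one vertex at a
time. Each vertex takes its inputs from the reserve and returns its
outputs there. For large $C$ the reserve always has at least three arcs
of each colour, so parallel arcs can be avoided. Each summand restores
the colour counts. Reconnecting the reserve gives a simple network of
size $(n,k)$.

\emph{From words to fragments.} Start with $\mathbf e_{c_0}+(s+1)\one$
queued inputs and $s+1$ pending inputs of each colour in $\mathcal P$.
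At a letter of colour $c$, take the most recently queued arc of that
colour. For $E_c$, make it pending. Otherwise create the prescribed
vertex and queue its outputs. A reticulation also takes a pending arc of
the other colour, which must not share a tail with the first arc. This
leaves at least $N_{c'(b)}+s$ choices. We obtain a simple fragment with
$O(s)$ open arcs and complete it as above. The weight changes by a
factor $e^{O(D)}$.

Given the final network, there are $n^{O(s)}$ possibilities for the
length of the word and the ordered list of open arcs of the fragment.
These determine the word and all choices. Indeed, the schedule
identifies the next arc. Its letter is $E_c$ exactly when the arc is an
output of the fragment, or its head has another incoming arc which is
not pending. This proves \eqref{eq:complete}.

For tables, always read the first colour permitted by
Lemma~\ref{lem:route}. This is a schedule, and at most
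$\prod_bN_{c'(b)}$ tables give the same word.
\end{proof}

\subsection{Block data and rescaling}
Cut a table into $K$ \emph{blocks} at points
$0=\bt_0\le\dots\le\bt_K=\bm$. A reticulation with both cells in one
block is a \emph{double}. Every other cell is \emph{single}. A single
cell of row $c$ receives the letter $E_c$ if its partner lies in a later
block, and the letter $(\tau,c)$ otherwise.

The \emph{datum} $d=(x_j,y_j)_{j\le K}$ counts single cells by letter
and doubles by rule. It determines the row lengths $m_{j,c}$ of each
block, the queues $Q_j=Q(\bt_j)$, and the vectors $U_j=U[x_j]$ and
$N_j=N[x_1+\dots+x_j]$. The only constraints on it are $U_j\le N_{j-1}$
and $N_K=0$. Put $\varsigma_\tau=2$ if $\tau$ has two equal inputs, and
$\varsigma_\tau=1$ otherwise. The tables with datum $d$ have total weight
\begin{equation}\label{eq:datum}
 \prod_{j=1}^K\left\{\prod_cm_{j,c}!\;
 \prod_b\frac{w_b^{x_{j,b}}}{x_{j,b}!}\;
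 \prod_\tau\frac{(w_\tau/\varsigma_\tau)^{y_{j,\tau}}}{y_{j,\tau}!}\;
 \prod_{c\in\mathcal P}\frac{N_{j-1,c}!}{(N_{j-1,c}-U_{j,c})!}\right\}.
\end{equation}
The first three products arrange the cells, and the last chooses
partners in earlier blocks. Given $d$, the blocks are arranged
independently and uniformly. Whether block $j$ can be crossed by a route
from $\bt_{j-1}$ to $\bt_j$ depends only on its own arrangement.

Let $\mathcal F(d)$ be the logarithm of \eqref{eq:datum} with each
$\log i!$ replaced by $i\log i-i$. For $O(n)$ cells the error is
$O(K\log n)$. If $d$ has $k$ reticulations, then
\begin{equation}\label{eq:homog}
 \mathcal F(\mu d)=\mu\mathcal F(d)+\mu k\log\mu\qquad(\mu>0).
\end{equation}
To turn $\mu d$ into a datum, round all cumulative counts down, except
those of the letters $E_c$. Round these up, and cap them at the new value
of $\sum_jU_{j,c}$. Both constraints are preserved. Every cumulative
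count changes by $O(1)$, and $\mathcal F$ changes by $O(K\log n)$.

From now on write $f(n,k)=\log A_{n,k}-k\log n$ and
$\bar f(n,k)=\log\bar A_{n,k}-k\log n$.

\begin{proposition}[Exponential order]\label{prop:first}
For large eligible pairs with $k=\alpha n+O(1)$, both $f(n,k)$ and
$\bar f(n,k)$ equal $\lambda(\alpha)n+O(\sqrt n\log n)$, for a finite
constant $\lambda(\alpha)$.
\end{proposition}
\begin{proof}
Both quantities are $O(n\log n)$. The lower bound here is
Lemma~\ref{lem:complete} for the empty word. Cut the exploration of each
network every $\lceil\sqrt n\rceil$ steps. There are $n^{O(\sqrt n)}$
data, so one which occurs has
$\mathcal F(d)\ge\log\bar A_{n,k}-O(\sqrt n\log n)$.

Let $(n',k')$ be another such pair, with $n/4\le n'\le4n$. Scale $d$ by
$(n'-D)/n$ and round, where $D=C\sqrt n$ with $C$ large. Every table with
the new datum has a route with slack $O(\sqrt n)$.
Lemma~\ref{lem:complete} and \eqref{eq:homog} give
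\[
 f(n',k')\ge\frac{n'}n\bar f(n,k)-O(\sqrt n\log n).
\]
Since $f\le\bar f$, the values of $f/n$ and $\bar f/n$ at comparable
sizes differ by $O(n^{-1/2}\log n)$. These errors are summable along a
geometric sequence of sizes.
\end{proof}

\section{The probability of crossing one block}\label{sec:block}
We consider one uniformly arranged block, with datum $(x,y)$, row lengths
$\bm$, $L=|\bm|$ cells and $Y=|y|$ doubles. Its initial and final queues
are $Q^-,Q^+\ge0$. All these quantities are $O(n)$.

\subsection{An arbitrary block}
\begin{lemma}\label{lem:joyal}
The block has a route with slack $Y+1$ with probability at least $n^{-C}$.
\end{lemma}
\begin{proof}
Add to the initial queue the outputs of all doubles and one arc of each
colour. Treat the cells of doubles as having no output. Then add further
cells without output until the final queue is zero, and arrange all
cells uniformly, regarding them as distinct. A route for this modified
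block gives the required route when the extra cells are deleted.

There are as many arrangements as colour-preserving matchings of arcs to
cells. As in Lemma~\ref{lem:route}, arrangements with a route correspond
to matchings without directed cycles. Given any matching, treat the
colours $c$ in turn. Cut each remaining cycle that contains a cell of
colour $c$ just before its least such cell. Join these paths in
decreasing order of their first cells, and insert the result into the
first initial arc of colour $c$. The outcome has no cycles. It determines
the original matching once the ends of the inserted paths are marked,
since the cuts occur at successive minima. The map is therefore at most
$n^C$ to one.
\end{proof}

\subsection{Reduction to the Perron direction}
Fix $\eta=10^{-3}$. Let $\log^2n\le R\le n^{\varepsilon_1}$, where
$\varepsilon_1$ is so small that every power $R^C$ below is less than
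$n^{\eta/10}$. Call the block \emph{$R$-mixed} if
\begin{equation}\label{eq:mixed}
 \frac{n^{2/3}}R\le L\le Rn^{2/3+\eta},\qquad x_b\ge\frac LR,\qquad
 \frac{L^2}{Rn}\le y_\tau\le\frac{RL^2}n
\end{equation}
for all letters $b$ and all reticulation rules $\tau$. Define a matrix
$M$ by its rows,
\begin{equation}\label{eq:M}
 m_cM_{c\,\cdot}=\sum_{c(b)=c}x_b\beta_b
       +\frac12\sum_\tau y_\tau\iota_{\tau,c}\beta_\tau .
\end{equation}
Then $\bm(M-I)=Q^+-Q^-$, and $M_{cc'}\ge1/R$ whenever $c\leadsto c'$.
Let $\rho$ be the Perron root and $l$ the right Perron vector with
$|l|=1$. By (H1), $\rho$ and all $l_c$ are at least $R^{-C}$.

The matrix $P=(M_{cc'}l_{c'}/(\rho l_c))$ is stochastic, and every entry
of $((I+P)/2)^{|\mathcal C|}$ is at least $R^{-C}$. By Doeblin's
contraction, $M-\rho I$ has an inverse of norm at most $R^C$ on the row
vectors orthogonal to $l$. In particular, $l$ is a locally
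$R^C$-Lipschitz function of $M$.

Generate the arrangement by giving the cells independent uniform labels
in $(0,1)$. For $\bz\in[0,1]^{\mathcal C}$, let $\widehat Q(\bz)$ be the
queue after reading the cells of each row $c$ with label at most $z_c$.
Write
\begin{equation}\label{eq:linear}
 \widehat Q(\bz)=Q^-+(z_cm_c)_c\,(M-I)+\xi(\bz).
\end{equation}
Then $\xi(0)=\xi(\one)=0$. Single cells contribute nothing to
$\mathbb E\xi(\bz)$. A double with inputs $c,c'$ contributes
$(z_cz_{c'}-\frac12z_c-\frac12z_{c'})\beta_\tau$.

For $\log^2n\le\theta\le n^{4\eta}$, let $\Omega_\theta$ be the event that
\begin{equation}\label{eq:modulus}
 |\xi(\bz)-\xi(\bz')|\le C\bigl(\sqrt{\theta L\delta}+\theta+Y\delta\bigr),
 \qquad \delta=|\bz-\bz'|,
\end{equation}
for all $\bz,\bz'$. It has probability at least $1-e^{-\theta}$. To see
this, apply Bernstein's inequality to pairs of points in a grid of mesh
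$1/L$, and to the number of labels in each grid interval. On
$\Omega_\theta$,
\begin{equation}\label{eq:numeric}
 |\xi|\le n^{0.34},\qquad
 |\xi(\bz)-\xi(\bz')|\le n^{1/5}\quad\text{if }L|\bz-\bz'|\le n^{0.35}.
\end{equation}

\begin{lemma}[One constraint suffices]\label{lem:reduce}
For an $R$-mixed block, the following hold on $\Omega_\theta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q^+\ge\theta R^{C}\one$ with $C$ large enough, and
$l\cdot\widehat Q(z\one)\ge n^{1/4}$ for all $z\in[0,1]$, then a route
exists.
\item If $|Q^\pm|\le Rn^{1/3}$ and a route exists, then
$l\cdot\widehat Q(z\one)\ge-n^{1/4}$ for all $z\in[0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose there is no route. Lemma~\ref{lem:route} gives $\bz\ne\one$
with $\widehat Q_c(\bz)\le0$ whenever $z_c<1$. Here we put $z_c=1$ for
the rows that are completely read. Let $z=z_{c_*}$ be the least
coordinate, and put $\Delta_c=(z_c-z)m_c$ and $G=|\xi(\bz)|$. By
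\eqref{eq:linear},
\begin{equation}\label{eq:stuck}
 zQ_c^++\sum_{c'}\Delta_{c'}M_{c'c}\le\Delta_c+G\qquad\text{if }z_c<1.
\end{equation}
Thus $\Delta_{c'}\le R(\Delta_c+G)$ whenever $c'\leadsto c$ and $z_c<1$.
Also $\Delta_{c_*}=0$.

Suppose that some coordinate equals one. Following a shortest
$\leadsto$-path from these colours to $c_*$ gives $(1-z)L\le R^CG$.
Combine this with \eqref{eq:modulus} for $\bz'=\one$. Since
$R^CY=o(L)$, both $(1-z)L$ and $G$ are at most $\theta R^C$. Then
\eqref{eq:stuck} at $c_*$ contradicts the assumption on $Q^+$.

Hence all $z_c<1$. It follows that $l\cdot\widehat Q(\bz)\le0$ and
$|\Delta|\le R^CG$. Put $z'=\sum z_cm_cl_c/\sum m_cl_c$. The linear part
of $l\cdot\widehat Q$ takes the same value at $\bz$ and at $z'\one$. By
\eqref{eq:numeric}, $l\cdot\widehat Q(z'\one)\le n^{1/5}$, a
contradiction.

(ii) Suppose that $q=l\cdot\widehat Q(z\one)<-n^{1/4}$. The linear part
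is nonnegative on the diagonal, so $|\xi(z\one)|>n^{1/4}$. By
\eqref{eq:modulus}, $L\min(z,1-z)\ge n^{0.49}$. The vector
$q\one-\widehat Q(z\one)$ is orthogonal to $l$. It therefore equals
$\Delta(M-\rho I)$ for some $\Delta$ with $|\Delta|\le R^Cn^{0.34}$.

The point with coordinates $z_c=z+\Delta_c/m_c$ lies in the unit cube.
The identity $(\rho-1)\,\bm\cdot l=l\cdot(Q^+-Q^-)$ gives
$|\rho-1|\le R^Cn^{-1/3}$. By \eqref{eq:linear} and \eqref{eq:numeric},
$\widehat Q(\bz)=q\one+O(n^{1/5})$, which is negative in every
coordinate. This contradicts Lemma~\ref{lem:route} and $Q^+\ge0$.
\end{proof}

\begin{corollary}[Long queues]\label{cor:high}
There is $C_2$ such that an $R$-mixed block with
$|Q^-|,|Q^+|\ge R^{C_2}L^2/n$ has a route with probability at least
$\exp(-R^{C_2})$.
\end{corollary}
\begin{proof}
Take an arc of colour $c$ in a pendant pattern. The vertices below it
give a bounded word, without letters $E_{c'}$, which can be read starting
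from the queue $\mathbf e_c$ and empties it. Put $\theta=\log^2n$.
Prescribe that the rows end with single cells spelling
$\lceil\theta R^C\rceil$ such words for each colour. This event has
probability at least $\exp(-R^{C'})$.

The other cells form a uniformly arranged $2R$-mixed block whose final
queue is at least $Q^++\theta R^C\one$. On its event $\Omega_\theta$,
\[
 l\cdot\widehat Q(z\one)\ge R^{-C}\min|Q^\pm|
     -C(\sqrt{\theta L}+\theta+Y)\ge n^{1/4}
\]
for large $C_2$. Lemma~\ref{lem:reduce}(i) gives a route, and the
prescribed words complete it.
\end{proof}

\subsection{The Airy estimate}
For an $R$-mixed block put
\begin{equation}\label{eq:BT}
\begin{aligned}
 \kappa&=\sum_\tau y_\tau\,l\cdot\beta_\tau,&
 \sigma^2&=\sum_bx_b(l\cdot\beta_b-l_{c(b)})^2,\\
 B&=\frac{\kappa\,l\cdot(Q^-+Q^+)-\kappa^2/6}{\sigma^2},\qquad&
 T&=\Bigl(\frac{2\kappa^2}{\sigma^2}\Bigr)^{1/3}.
\end{aligned}
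\end{equation}
Scaling $(x,y,Q^\pm)$ by $\mu$ multiplies $B$ by $\mu$ and $T$ by
$\mu^{1/3}$.

\begin{proposition}[Airy block estimate]\label{prop:airy}
Suppose the block is $R$-mixed, $L\ge n^{2/3+\eta}/R$ and
$|Q^\pm|\le Rn^{1/3}$. Then
\begin{align*}
 \log\PP(\text{a route exists})&\le B+a_1T+R^C,\\
 \log\PP(\text{a route with slack $\lceil3n^{1/4}\rceil$ exists})
   &\ge B+a_1T-R^C.
\end{align*}
\end{proposition}
\begin{proof}
Up to factors $R^{\pm C}$, the numbers $\kappa$, $\sigma^2$ and $T$ are
$L^2/n$, $L$ and $n^\eta$. The lower bound for $\sigma^2$ comes from a
leaf letter. Also $|B|\le R^Cn^{3\eta}$. Take $\theta=n^{4\eta}$.

The Koml\'os--Major--Tusn\'ady theorem \cite{KMT75} couples the centred
counting process of $i$ uniform labels with $\sqrt i$ times a Brownian
bridge. The uniform error is at most $C(\log i+\theta)$ outside an event
of probability $Ce^{-\theta}$. Apply it independently to each letter. The
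centred contribution of the doubles is $O(\sqrt{\theta Y})$ with the
same probability. Thus $l\cdot\widehat Q(z\one)$ is uniformly within
$n^{1/5}$ of
\[
 V(z)=(1-z)\,l\cdot Q^-+z\,l\cdot Q^+-\kappa z(1-z)+\sigma\mathbb B(z),
\]
where $\mathbb B$ is a standard bridge. Let $p(h)=\PP(\min V>-h)$. By
Lemma~\ref{lem:reduce}(ii), the first probability is at most
$p(2n^{1/4})+Ce^{-\theta}$. Adding the slack to both queues and using
part (i), the second is at least $p(n^{1/4})-Ce^{-\theta}$.

For these values of $h$, put $h_\pm=l\cdot Q^\pm+h$. The Cameron--Martin
formula gives
\[
 p(h)=e^{B+2\kappa h/\sigma^2}\;
 \mathbb E\Bigl[\exp\Bigl(-\frac{2\kappa}{\sigma^2}\int_0^1\widetilde V\Bigr);
       \ \min\widetilde V>0\Bigr],
\]
where $\widetilde V$ is a bridge of variance $\sigma^2$ from $h_-$ to
$h_+$. Here $\kappa h/\sigma^2=o(1)$. Put
$v_\pm=h_\pm(4\kappa/\sigma^4)^{1/3}\in[1/n,R^C]$. By scaling and the
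Feynman--Kac formula, the expectation equals
\[
 \sqrt{4\pi T}\,e^{(v_+-v_-)^2/(4T)}\,\mathsf k_T(v_-,v_+),
\]
where $\mathsf k_T$ is the Dirichlet heat kernel of $d^2/dv^2-v$ on
$(0,\infty)$.

The eigenvalues of this operator are the Airy zeros $a_1>a_2>\cdots$. Its
first normalized eigenfunction is $\phi(v)=\Ai(v+a_1)/\Ai'(a_1)$. The
spectral expansion, Cauchy--Schwarz and
$\mathsf k_1(v,v)\le(4\pi)^{-1/2}$ give
\[
 \mathsf k_T(v_-,v_+)=e^{a_1T}\phi(v_-)\phi(v_+)+O(e^{a_2T}).
\]
We have $|\log\phi(v_\pm)|\le R^C=o(T)$. Hence
$\log p(h)=B+a_1T+O(R^C)$, and the terms $Ce^{-\theta}$ are negligible.
\end{proof}

\section{The exploration of a typical network}\label{sec:typical}
Let $\alpha$ be regular. Choose a network of size $(n,k)$, with parallel
arcs allowed, with probability proportional to its weight. A
\emph{window} is an interval of steps of its exploration, and it
determines a block of the table. The \emph{$v$-bulk} consists of the
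steps at distance at least $vn$ from both ends.

\subsection{Every letter occurs in every window}
\begin{lemma}\label{lem:pattern}
There are $C$ and $\varepsilon_0>0$ such that, with probability tending
to one, the following hold for all $n^{-\varepsilon_0}\le v\le1/10$ and
all windows $W$ in the $v$-bulk of length $L\ge n^{2/3}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every letter occurs at least $v^CL$ times in $W$.
\item $N_c\ge v^Cn$ throughout $W$, for every $c\in\mathcal P$.
\item If $3n^{2/3}\le L\le n^{3/4}$, each reticulation rule has between
$v^CL^2/n$ and $v^{-C}L^2/n$ doubles in $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Places to graft.} Form a tree on the arcs, in which the children of
an arc are those pushed when it is removed. Given a window $W$, let $e_*$
be the lowest common ancestor of its first and last arcs. Consider the
arcs removed in $W$, together with the ancestors of its first arc
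strictly below $e_*$. With $e_*$ they form a connected subtree.

This subtree contains at least $|W|/C$ disjoint downward paths of $r$
arcs avoiding $e_*$. Indeed, deleting $e_*$ and a maximal family of $i$
such paths leaves $O(i+1)$ components, each with fewer than $2^r$ arcs.
Call these paths the \emph{sites} of $W$.

For each arc in a site, either the arc or its last descendant is removed
in $W$. Graft on the left in the first case and on the right in the
second, which is possible because tree rules can be mirrored. The new
output is then removed within $W$, once the window is enlarged by the
inserted steps. Attaching pendant patterns to such outputs does not
change the order of removal of the old arcs.

\emph{A switching.} Fix a rule $\tau$ and a marked vertex of rule $\tau$
in a pendant pattern. If the pattern has $j$ inputs, it has $j-1$
reticulations. Let $W_0$ be the first $\lfloor vn/4\rfloor$ steps. Assign
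disjoint windows, later than $W_0$, to the incoming arcs of the marked
vertex. One has length at least $n^{2/3}$, and the second, if present,
has length at least $|W_0|$. A \emph{copy} is a vertex of rule $\tau$
whose incoming arcs are removed in the assigned windows.

Choose an input of the pattern above each of these arcs and give it the
same window. No input lies above both arcs, because the pattern is a
tree. Give $W_0$ to all other inputs. If the pattern is attached at sites
of these $j$ windows, its marked vertex becomes a copy. Let $\Pi$ be the
product of the $j$ window lengths, and put
$h=\lfloor\delta\Pi/n^{j-1}\rfloor$ for a small constant $\delta$. For
small $\varepsilon_0$ we have $h\ge n^{0.6}$.

Let $\mathcal B$ be the set of networks with fewer than $h$ copies. To
each of them attach an ordered list of $h$ patterns, at disjoint sites.
There are at least $(\Pi/C)^h$ choices. The result has size
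$(n+O(h),k+(j-1)h)$, and its weight differs by a factor $e^{O(h)}$.

Conversely, there are $n^{O(1)}$ possibilities for the enlarged windows.
They contain $O(h)$ copies, so there are at most $(Ch)^h$ possibilities
for the list of marked vertices. All changes lie within bounded distance
of these vertices, and can be undone in at most $C^h$ ways. By
Proposition~\ref{prop:first} and \eqref{eq:regular}, the networks of the
new sizes have total weight at most $(Cn^{j-1})^h\bar A_{n,k}$. Therefore
\[
 \PP(\mathcal B)\le(Chn^{j-1}/\Pi)^h\le(C\delta)^h\le e^{-h}.
\]
This survives a union bound over all choices of windows.

\emph{Consequences.} Let $W_1$ be the $|W_0|$ steps following $W_0$, and
let $W_2$ be the last $|W_0|$ steps. The window $W$ alone gives (a) for
leaf and tree letters. The pair $(W,W_1)$ gives it for reticulation
letters, and $(W,W_2)$ for the letters $E_c$. The pair $(W_1,W_2)$
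gives (b).

For (c), condition on the word. Each reticulation letter in $W$ chooses
its partner in $W$ with conditional probability at most $v^{-C}L/n$.
Chernoff's inequality gives the upper bound. While that bound holds,
at least $v^CL$ arcs of each colour in $\mathcal P$ from the first half
of $W$ remain pending. Each letter of rule $\tau$ in the second half then
creates a double with conditional probability at least $v^CL/n$.
Chernoff's inequality and (a) give the lower bound.
\end{proof}

Near the two ends we need only a bound on the number of doubles.

\begin{lemma}\label{lem:doubles}
Let $\sqrt n\le L\le n$, and cut the exploration every $L$ steps. With
probability tending to one, there are $O(L\log n)$ doubles in total.
\end{lemma}
\begin{proof}
Given the word and the earlier choices, a reticulation letter $b$ creates
a double with probability at most $L/N_{c'(b)}$. The number $Y$ of
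doubles therefore satisfies
\[
 \bar A_{n,k}\,\mathbb E2^Y\le\sum_\omega w(\omega)\prod_b(N_{c'(b)}+L)
 \le n^{O(L)}\bar A_{n,k}.
\]
The last step uses Lemma~\ref{lem:complete}, at an eligible size $O(L)$
further along the ray, and Proposition~\ref{prop:first}. Now apply
Markov's inequality.
\end{proof}

\subsection{The queue is often short}
\begin{lemma}\label{lem:short}
There is $C_*$ with the following property. Fix a sufficiently small
$\varepsilon>0$, and put $u=n^{-\varepsilon}$ and $R=u^{-C_*}$. With
probability tending to one, every window of length at least $Rn^{2/3}$ in
the $u$-bulk contains a time at which $|Q|\le Rn^{1/3}$.
\end{lemma}
\begin{proof}
We show that a long queue evolves convexly. Put $u_0=u^{C_3}$. By
Lemma~\ref{lem:pattern}, we may assume that the windows in the $u_0$-bulk
with lengths in $[3n^{2/3},n^{2/3+\eta}]$ are $R_0$-mixed, where
$R_0=u_0^{-C}$. Put
\[
 L_1=R_0^{C_4}n^{2/3},\qquad h=16R_0^{C_2}L_1^2/n.
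\]
The constants $C_3,C_4,C_*$ will be chosen large, in this order.

\emph{Two consecutive windows.} Let $W,W'$ be consecutive windows in the
$u_0$-bulk with lengths in $[L_1,2L_1]$, and suppose that $|Q|\ge h$ at
both ends of $W\cup W'$. We claim that, with probability tending to one,
all such pairs satisfy
\begin{equation}\label{eq:increase}
 \bigl(M(W')-M(W)\bigr)_{c\,\cdot}
 =\frac1{2m_c}\sum_\tau y_\tau\iota_{\tau,c}\beta_\tau
   +O(R_0^CL_1^{-1/2}).
\end{equation}
Here $\bm$ and $y$ belong to $W\cup W'$, and $C$ does not depend on $C_4$.

First arrange the block $W\cup W'$ uniformly, and split it at labels
$\bz$. Replace all counts in \eqref{eq:M} by their means. Single cells
then contribute equally to the two matrices. A cell of a double, in row
$c$ with partner in row $c'$, contributes $z_{c'}\beta_\tau/(2m_c)$ to
the first and $(1+z_{c'})\beta_\tau/(2m_c)$ to the second. This gives the
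main term of \eqref{eq:increase}. With $\theta=R_0^{C_2+1}$, all counts
are within $O(\sqrt{\theta L_1})$ of their means, uniformly in $\bz$,
except with probability $e^{-\theta}$. So all but a fraction
$e^{-\theta}$ of the arrangements satisfy \eqref{eq:increase} for every
split into two $R_0$-mixed parts of at least $L_1$ cells.

Now fix the two corners of the block. Group together the tables which
differ only by rearranging it. If a group contains a network whose
exploration passes through both corners, then every arrangement with a
route through the block is a network. By Corollary~\ref{cor:high}, these
form a fraction at least $\exp(-R_0^{C_2})$ of the group. The conditional
probability of failure is thus at most $\exp(R_0^{C_2}-\theta)$. There
are $n^{O(1)}$ pairs of corners, which proves the claim.

\emph{Long excursions.} Suppose that $|Q|\ge h$ throughout a window of
length at least $Rn^{2/3}$ in the $u$-bulk. Extend it to a maximal
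interval $\mathcal I$ in the $u_0$-bulk with this property. Partition
$\mathcal I$ into windows $W_j$ with lengths in $[L_1,2L_1]$, row lengths
$\bm_j$ and matrices $M_j$. Let $W_i$ contain the midpoint of the original
window, and let $\rho$ and $l$ belong to $M_i$. Then $l\ge u^C\one$.

Assume that $\rho\ge1$. For $j>i$, the increment of $l\cdot Q$ over $W_j$ is
\[
 \bm_j(M_j-I)l\ge\bm_j(M_j-M_i)l=\sum_{i\le p<j}\bm_j(M_{p+1}-M_p)l.
\]
In each summand the main term of \eqref{eq:increase} contributes at least
$R_0^{-C}L_1^2/n$, and the error at most $R_0^CL_1^{1/2}$. For large
$C_4$ every summand is therefore positive. While $W_j$ lies in the
$(u/2)$-bulk, every summand is at least $u^CL_1^2/n$, with $C$ independent
of $C_3$ and $C_4$. At the right end of $\mathcal I$ we obtain
\[
 |Q|\ge u^CD^2/n,
\]
where $D$ is the length of the part of $\mathcal I$ after $W_i$ in the
$(u/2)$-bulk.

If $\mathcal I$ leaves that bulk on the right, then $D\ge un/3$. But
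$|Q|=O(u_0n)$ at either end of $\mathcal I$, a contradiction for large
$C_3$. Otherwise $|Q|\le h+3$ at the right end and $D\ge Rn^{2/3}/3$, a
contradiction for large $C_*$. If $\rho<1$, the same argument applies to
the windows $j<i$ and the left end. Finally, $h\le Rn^{1/3}$ for large
$C_*$.
\end{proof}

\section{Extraction of the Airy term}\label{sec:transfer}
Retain $u$ and $R$ from Lemma~\ref{lem:short}, with $\varepsilon<\eta$
small enough for Section~\ref{sec:block} to apply to constant multiples
of $R$. Put
\[
 s_0=\lceil(un)^{1/3}\rceil,\qquad L_0=n^{2/3+\eta},\qquad
 \mathcal E_n=n^{1/3-\varepsilon/4}.
\]

\subsection{Comparison of two sizes}
Call a network \emph{typical} if it satisfies Lemmas~\ref{lem:pattern}
and~\ref{lem:short}, and Lemma~\ref{lem:doubles} with $L=s_0^2$. Cut its
$u$-bulk at times with $|Q|\le Rn^{1/3}$ into \emph{inner blocks} of
lengths in $[L_0,2L_0]$. Two end pieces of length $O(un)$ remain. Cut
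these at the multiples of $s_0^2$, and again whenever the current block
has acquired $s_0$ doubles. This gives $O(s_0\log n)$ \emph{outer blocks}.

More generally, call a datum \emph{tame} if $Q_j\ge0$ for all $j$,
$Q_K=0$, and it consists of
\begin{itemize}
\item $O(s_0\log n)$ outer blocks, each with $O(s_0)$ doubles, and
\item $O(n/L_0)$ inner blocks, each satisfying the hypotheses of
Proposition~\ref{prop:airy} with a fixed multiple of $R$.
\end{itemize}
Using \eqref{eq:BT} for the inner blocks, put
\[
 \Psi(d)=\mathcal F(d)-k\log n+\sum_jB_j,\qquad T(d)=\sum_jT_j.
\]

\begin{proposition}[Transfer]\label{prop:transfer}
Some typical network of size $(n,k)$ has a datum $d_n$ with
\begin{equation}\label{eq:upper}
 \bar f(n,k)\le\Psi(d_n)+a_1T(d_n)+O(\mathcal E_n).
\end{equation}
Let $d$ be any tame datum of size $(n,k)$. If $(n',k')$ is eligible,
$k'=\alpha n'+O(1)$ and $\mu=n'/n\in[1/4,4]$, then
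\begin{equation}\label{eq:lower}
 f(n',k')\ge\mu\Psi(d)+\mu^{1/3}a_1T(d)-O(\mathcal E_n).
\end{equation}
\end{proposition}
\begin{proof}
Typical networks carry at least half of the weight, and they have
$e^{O(\mathcal E_n)}$ possible data. Choose the datum carrying the most
weight. Each of its networks has a route through every block. Now
\eqref{eq:datum}, the independence of the blocks and
Proposition~\ref{prop:airy} give \eqref{eq:upper}.

For \eqref{eq:lower}, scale $d$ by $\mu'=(n'-D)/n$ and round, where
$D=Cs_0$ with $C$ large. A bounded slack makes all queues at the cuts
nonnegative again. Rounding changes each Perron vector by $O(R^C/L_0)$.
The new block quantities are therefore $\mu'B_j+O(1)$ and
$\mu'^{1/3}T_j+O(1)$.

Apply Proposition~\ref{prop:airy} to the inner blocks and
Lemma~\ref{lem:joyal} to the outer ones. By \eqref{eq:homog}, the tables
with the new datum and a route with slack $O(s_0)$ have logarithmic
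weight at least
\[
 \mu'k\log(\mu'n)+\mu'\Psi(d)+\mu'^{1/3}a_1T(d)-O(\mathcal E_n).
\]
Lemma~\ref{lem:complete} converts them into simple networks of size
$(n',k')$ at a logarithmic cost $O(s_0\log n)$. Since
$\Psi(d)=O(n\log n)$, replacing $\mu'$ by $\mu$ has the same cost.
\end{proof}

Taking $(n',k')=(n,k)$ shows that $\bar f=f+O(\mathcal E_n)$. It also
shows that $d_n$ is nearly optimal: every tame datum $d$ of size $(n,k)$
satisfies
\begin{equation}\label{eq:optimal}
 \Psi(d)+a_1T(d)\le\Psi(d_n)+a_1T(d_n)+O(\mathcal E_n).
\end{equation}

\subsection{Control near the endpoints}
The integrand in \eqref{eq:J} can be singular at the endpoints. Two
perturbations of $d_n$ show that these regions contribute little.

\begin{lemma}\label{lem:ends}
Uniformly over the inner blocks of $d_n$,
\begin{equation}\label{eq:kappa}
 \kappa_j=\frac{1+o(1)}2\sum_{b\text{ \rm reticulation}}
 \frac{x_{j,b}\,x_{j,E_{c'(b)}}}{N_{j-1,c'(b)}}\;l_j\cdot\beta_b .
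\end{equation}
Moreover $T(d_n)=O(n^{1/3})$. For fixed $v\le1/10$, the inner blocks not
contained in the $v$-bulk contribute at most
$(Cv^{1/3}\log^{2/3}(1/v)+o(1))n^{1/3}$ to $T(d_n)$.
\end{lemma}
\begin{proof}
The terms $B_j$ and $T_j$ of any one block are $O(n^{4\eta})$. Changes to
them in one or two blocks are thus negligible in \eqref{eq:optimal}.

Fix a reticulation letter $b$ of rule $\tau$, and put $c'=c'(b)$. In
block $j$, trade one letter $b$ and one letter $E_{c'}$ for a double of
rule $\tau$. All row lengths, queues and pending counts at the cuts are
unchanged. The derivative of $\mathcal F$ in this direction is
\[
 \log\frac{x_{j,b}\,x_{j,E_{c'}}}
          {\varsigma_\tau y_{j,\tau}(N_{j-1,c'}-U_{j,c'})}.
\]
Suppose its absolute value exceeded $3/\log n$. Changing $y_{j,\tau}$ by
a fraction $1/\log n$ would then gain at least
$y_{j,\tau}/\log^2n\ge n^{1/3+\eta}$, contrary to \eqref{eq:optimal}. The
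ratio therefore tends to one. Since $U_{j,c'}=o(N_{j-1,c'})$ and $\tau$
has $2/\varsigma_\tau$ letters, this proves \eqref{eq:kappa}.

There is a vector $\bv$ of letter counts with $Q[\bv]\ge\one$ and
$N[\bv]=\one$. Indeed, the proof of Lemma~\ref{lem:complete} provides a
fragment with input $c_0$ and three outputs of each colour. Take the
letters of its vertices and one more $E_c$ for each $c\in\mathcal P$.

Let $u\le v\le1/10$, and let $i$ and $i'$ be the first and last inner
blocks in the $v$-bulk. With $h=\lceil n^{1/3}\rceil$, move $h\bv$ from
block $i'$ to block $i$. The datum remains tame. In these two blocks,
Lemma~\ref{lem:pattern} shows that the derivative of their own term of
$\mathcal F$ in $x_b$ is $O(\log(1/v))$, plus $\log n$ for a reticulation
letter. The terms $\log n$ cancel, so the loss is $O(h\log(1/v))$.

For $i<j<i'$, the pending counts rise by $h$ and the queues by at least
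$h\one$. The term of $\mathcal F$ for block $j$ gains at least
$\frac h2\sum_cU_{j,c}/N_{j-1,c}$. The term $B_j$ gains at least
$2h\kappa_j/\sigma_j^2$, and $T_j$ is unchanged. Hence
\eqref{eq:optimal} gives
\begin{equation}\label{eq:variation}
 \sum_{i<j<i'}\Bigl(\frac{\kappa_j}{\sigma_j^2}
      +\sum_c\frac{U_{j,c}}{N_{j-1,c}}\Bigr)\le C\log(1/v).
\end{equation}
By \eqref{eq:kappa},
\[
 T_j^3=2\kappa_j\cdot\frac{\kappa_j}{\sigma_j^2}
 \le CL_0\Bigl(\sum_c\frac{U_{j,c}}{N_{j-1,c}}\Bigr)
      \frac{\kappa_j}{\sigma_j^2}.
\]
By H\"older's inequality, any of these blocks with total length $O(vn)$
contribute at most $C(vn)^{1/3}\log^{2/3}(1/v)$. Summation over dyadic
values of $v$ proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Put $J_n=T(d_n)/n^{1/3}$ and $g_n=f(n,k)/n$, suppressing $k$ in the
notation. Let $3n/2\le n'\le4n$. Applying
Proposition~\ref{prop:transfer} in both directions gives
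\begin{equation}\label{eq:convex}
 J_n-O(n^{-\varepsilon/4})\le
 \frac{g_{n'}-g_n}{|a_1|\,(n^{-2/3}-n'^{-2/3})}
 \le J_{n'}+O(n^{-\varepsilon/4}).
\end{equation}
Every sufficiently larger eligible pair near the ray can be reached by a
chain of such steps, and the errors along the chain are summable. Thus
$J_n\le\liminf_{n'}J_{n'}+O(n^{-\varepsilon/4})$. The numbers $J_n$ are
bounded by Lemma~\ref{lem:ends}, so they converge to a finite limit $J$.
Summing the increments $g_{n'}-g_n$ along an infinite chain now gives
\[
 \lambda(\alpha)-g_n=(|a_1|J+o(1))n^{-2/3}.
\]
This is \eqref{eq:main}. It also holds for $\bar A_{n,k}$ because
$\bar f=f+O(\mathcal E_n)$. Positivity of $J$ is proved next.
\end{proof}

\section{Identification of the constants}\label{sec:constants}

\subsection{The variational formula}
The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:variational}
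Let $\alpha$ be regular. Every profile satisfies
$\mathcal S(X)\le\lambda(\alpha)$. There is a profile with
$\mathcal S(X)=\lambda(\alpha)$ and $\mathcal J(X)=J>0$, for which all
$\dot X_b$ and $N_c[X]$ are bounded away from zero on compact interior
intervals.
\end{proposition}
\begin{proof}
Given a profile, divide its time interval into $\lceil\sqrt n\rceil$
equal pieces and round $nX$ down at the division points. In each piece,
read the colours in a fixed order and arrange the letters of each colour
arbitrarily. These words follow one schedule. Write
$\mathcal H(X)=\int\sum_b\dot X_b\log(w_b/\pi_b)\,dt$. Its integrand is
concave in $\dot X$, so the words have total weight at least
$\exp(n\mathcal H(X)-o(n))$. With $s=C\sqrt n$, each factor $N_c+s$ is at
least $1+nN_c[X(t)]$ for all $t$ in the current piece.
Lemma~\ref{lem:complete} gives $\mathcal S(X)\le\lambda(\alpha)$.

Next, count each double of $d_n$ as a reticulation letter and the
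matching letter $E_c$. There are only $o(n/\log n)$ doubles. Interpolate
the cumulative counts linearly, and divide counts and time by $n$, to
obtain $X^{(n)}$. A subsequence converges uniformly. Its limit $X$ is a
profile, because the queues are $o(n)$. The lower bounds on $\dot X$ and
$N[X]$ follow from Lemma~\ref{lem:pattern}.

By \eqref{eq:datum} and \eqref{eq:upper}, for every $\delta>0$,
\[
 \lambda(\alpha)\le\liminf\mathcal H(X^{(n)})
   +\int\sum_cU_c[\dot X]\log(N_c[X]+\delta)\,dt.
\]
Concavity gives $\limsup\mathcal H(X^{(n)})\le\mathcal H(X)$, and the
same inequality on every subinterval. Let $\delta\downarrow0$. It follows
that $\mathcal S(X)=\lambda(\alpha)$, and that the integrals defining
$\mathcal H$ converge on every subinterval.

On a compact interior interval $\log\pi_b$ is bounded, so weak
convergence of the derivatives now gives
\[
 \int\sum_b\dot X_b^{(n)}\log(\pi_b^{(n)}/\pi_b)\,dt\longrightarrow0.
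\]
By Pinsker's inequality, $\pi^{(n)}\to\pi$ in measure. The block matrices
and their Perron vectors therefore converge in measure. Since
$Q[\dot X^{(n)}]\to0$ uniformly there, $m[\dot X^{(n)}]$ converges in
measure to the left Perron vector $m[\dot X]$. Thus
$\dot X^{(n)}\to\dot X$ in measure.

By \eqref{eq:kappa} and bounded convergence, the part of $J_n$ belonging
to this interval converges to the corresponding part of \eqref{eq:J}.
Lemma~\ref{lem:ends} controls the rest, so $J=\mathcal J(X)$. The
integrand is positive almost everywhere, and hence $J>0$.
\end{proof}

\subsection{The differential equations of the maximizer}
For $\gamma_0,\gamma_1>0$, multiply the leaf weights by $\gamma_0$ and
the reticulation weights by $\gamma_1$. With the new weights
$\widehat w_\tau$, define the polynomial
\[
 H(\chi,Z)=\sum_\tau\frac{\widehat w_\tau}{\varsigma_\tau}\,
     \chi^{\iota_\tau}Z^{\beta_\tau}.
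\]
Subscripts on $H$ denote derivatives.

\begin{proposition}\label{prop:ode}
For the maximizer above, there are constants $\gamma_0,\gamma_1$ and
functions $\chi,\zeta,Z$, with $N_c[X]=\chi_c\zeta_c$ on $\mathcal P$ and
$\zeta_c=0$ outside $\mathcal P$, such that almost everywhere
\begin{equation}\label{eq:ode}
 Z=\zeta+H_\chi,\qquad \dot\chi=H_{Z\chi}\dot\chi>0,\qquad
 \dot\zeta=-H_{\chi\chi}\dot\chi.
\end{equation}
With $\omega_c=Z_cl_c$ we have $\omega=H_{\chi Z}\omega$, and the
quantities in \eqref{eq:J} are
\begin{equation}\label{eq:third}
 \kappa=\tfrac12H_{\chi\chi Z}[\dot\chi,\dot\chi,\omega],\qquad
 \sigma^2=H_{\chi ZZ}[\dot\chi,\omega,\omega].
\end{equation}
\end{proposition}
\begin{proof}
The action is invariant under changes of time. We may therefore perturb
$\dot X$ by any bounded $\varphi$ of compact interior support such that
$Q[\varphi]=0$, $N[\int\varphi]=0$, and $\int\varphi$ has size zero. For
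$c\in\mathcal P$, let $\log\zeta_c$ be a primitive of
$-U_c[\dot X]/N_c[X]$. After integration by parts, the first variation is
\[
 \int\Bigl\{\sum_b\varphi_b\log\frac{w_b}{\pi_b}
  +\sum_c\bigl(U_c[\varphi]\log N_c[X]+N_c[\varphi]\log\zeta_c\bigr)\Bigr\}dt.
\]
The integral constraints have constant multipliers, which we absorb into
$\zeta$, $\gamma_0$ and $\gamma_1$. Write $\log Z(t)$ for the multiplier
of the pointwise constraint, and put $\chi_c=N_c[X]/\zeta_c$. Then
\[
 \pi_{E_c}=\zeta_c/Z_c,\qquad
 \pi_b=\widehat w_b\,\chi_{c'(b)}Z^{\beta_b}/Z_{c(b)}
 \quad\text{for the other letters},
\]
where $\chi_{c'(b)}$ is omitted for leaf and tree letters.
Differentiating $\chi_c$ gives $\dot\chi_c=m_c[\dot X]/Z_c$. We use this
equation to define $\chi_c$ outside $\mathcal P$.

The equations \eqref{eq:ode} now express, in order,
$\sum_{c(b)=c}\pi_b=1$, $Q[\dot X]=0$, and the definition of $\zeta$. The
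equation for $\omega$ restates that for $l$. The formula for $\kappa$
uses $\dot X_{E_c}/N_c[X]=\dot\chi_c/\chi_c$. Finally, the equations for
$l$ and $Q[\dot X]=0$ give
$\sigma^2=\sum_b\dot X_b\{(l\cdot\beta_b)^2-\sum_c\beta_{b,c}l_c^2\}$,
which is the second formula.
\end{proof}

At each time, the first equation in \eqref{eq:ode} is a positive
polynomial system for $Z$, of the kind studied by Drmota, Lalley and
Woods. The second says that this system is at its singular point.

\section{Local classes and examples}\label{sec:local}

\subsection{Colouring arcs by their views}
In this section we start from uncoloured binary networks. \emph{Pad} a
network by replacing each leaf with an infinite tree of tree vertices,
and by extending the root arc upwards through infinitely many tree
vertices, each carrying such a tree. The \emph{view} of radius $q$ of a
vertex is the ball of radius $q$ about one of its lifts to the universal
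covering tree. It records the directions of the arcs and which vertices
are reticulations.

A \emph{local class} is given by a radius $q$ and a set $\mathcal V$ of
views. Its members are the networks in which every reticulation has its
view in $\mathcal V$. It is \emph{leaf-closed} if $\mathcal V$ is
preserved when an arc is subdivided by a tree vertex carrying a
reticulation-free tree, and the result is truncated to radius $q$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Colour each arc by the two halves of the covering tree at its ends, each
truncated at depth $q$. Take as rules those occurring in members of
$\mathcal K$, with parallel arcs allowed and children in either order.
Give tree rules weight $1/2$ and all others weight one. Let $c_0=g$ be
the colour which shows no reticulation.

A colouring that obeys these rules and has root colour $g$ is the true
colouring. This follows by induction on the depth, since each half of
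depth $i+1$ is assembled from two neighbouring halves of depth $i$. The
networks of the system are thus the members of $\mathcal K$ with root
colour $g$, with their children ordered. Attaching $q+1$ leaves to the
root arc gives
\[
 n!\,A_{n,k}\le K_{n,k}\le C\,n!\,A_{n+q+1,k}.
\]

To verify (H2), lift a vertex of a given rule to the covering tree.
Subdivide many times every arc at distance $q+2$ from it, and replace
everything beyond the subdivisions by reticulation-free trees. The rule
of the vertex is unchanged, and leaf-closure keeps all views in
$\mathcal V$. Cut the tree far away. Arcs pointing inwards become inputs,
and arcs pointing outwards end in leaves. For a leaf rule, also restore
the given leaf. Joining the inputs by a tree gives a member of
$\mathcal K$, so this is a pendant pattern of the system.

The same construction, without restoring the leaf, joins every colour to
$g$ by directed paths in both directions. This gives (H1). For (H3),
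attach a long caterpillar ending in the new output, and recolour by
views. Arcs coloured $g$ keep their colour. There are members of size
$(n,0)$ and $(n,1)$ with root colour $g$ for all large $n$, so every pair
is eligible.

A pendant pattern with $j$ inputs, together with $j$ copies of
$g\to(g,g)$, gives a balanced vector. Summing over the rules gives a
strictly positive one. Limits of the normalized rule counts of large
members give nonnegative balanced vectors of densities $0$ and
$\alpha^*$. By taking positive combinations, every
$\alpha\in(0,\alpha^*)$ is admissible.

Attaching a leaf to the root arc gives $A_{n+1,k}\ge A_{n,k}$ for
$n\ge2$. Hence $\nu\mapsto\log\nu+\nu\lambda(1/\nu)$ is nondecreasing. By
Lebesgue's theorem, $\lambda$ is differentiable almost everywhere, and
every such point is regular. Monotonicity also gives \eqref{eq:regular}
for $\alpha'>\alpha$ at every $\alpha$.

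For the other side, suppose that for fixed $i,j\ge1$,
\begin{equation}\label{eq:gadget}
 \frac{K_{n+i,k+j}}{(n+i)!}\ge\frac{n^j}{C}\,\frac{K_{n,k}}{n!}
 \qquad\text{for large $n$ and }k=O(n).
\end{equation}
If $\alpha'<\alpha<j/i$, then $O((\alpha-\alpha')n)$ applications lead
from density $\alpha'$ to density $\alpha$. This proves
\eqref{eq:regular}, so every admissible $\alpha<j/i$ is regular.

Inequality~\eqref{eq:gadget} holds whenever the class is preserved by
attaching a fixed tree-shaped piece with $i$ leaves and $j$ reticulations
to subdivisions of any $j+1$ leaf arcs. There are at least $n^{j+1}/C$
ways to do this, and $O(n)$ ways to undo it. One reticulation surrounded
by long caterpillars is such a piece. Hence all small $\alpha$ are
regular. Theorem~\ref{thm:main} and Stirling's formula now give
\eqref{eq:local}.
\end{proof}

\subsection{Tree-sibling networks}
\begin{proof}[Proof of Corollary~\ref{cor:sibling}]
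The class is local and leaf-closed. Attach a directed path of $j$
reticulations, ending in a leaf, to subdivisions of $j+1$ leaf arcs. Each
new reticulation has a leaf as a sibling, and the old reticulations keep
a non-reticulation sibling. Thus \eqref{eq:gadget} holds with $i=1$ and
every $j$. It follows that $\alpha^*=\infty$ and that every density is
regular.

Suppose that a nontrivial automorphism fixes all leaves. Choose a moved
vertex whose children are fixed. It has the same children as its image.
These children are therefore reticulations, and all their siblings are
reticulations too. This is impossible, so $K_{n,k}$ is the ordinary count.
\end{proof}

Three colours suffice to describe the constants. Use $\mathsf T$ for arcs
entering a non-reticulation, $\mathsf A$ for reticulation arcs whose tail
also emits a $\mathsf T$, and $\mathsf B$ for the other arcs. The rules
are the monomials of
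\[
 H=\chi_{\mathsf T}\bigl(\gamma_0+\tfrac12Z_{\mathsf T}^2
      +Z_{\mathsf T}Z_{\mathsf A}+\tfrac12Z_{\mathsf B}^2\bigr)
  +\gamma_1\bigl(\tfrac12\chi_{\mathsf A}^2
      +\chi_{\mathsf A}\chi_{\mathsf B}\bigr)(Z_{\mathsf T}+Z_{\mathsf B}).
\]
This system satisfies (H1)--(H3) with $c_0=g=\mathsf T$. Indeed,
$\mathsf T\to(\mathsf T,\mathsf A)$ supplies $\mathsf A$, and
$\{\mathsf A,\mathsf A\}\to\mathsf B$ supplies $\mathsf B$. Either colour
is absorbed together with a fresh $\mathsf A$, and one can graft on any
arc. Propositions~\ref{prop:variational} and~\ref{prop:ode} therefore
apply with this polynomial.

\subsection{A solvable case and a check of the constant}
Let $G(y)=\sum_jG_jy^j$. Weight each leaf-labelled tree-child network
with $n-1$ reticulations by a factor $G_j$ for each tree component with
$j$ tree vertices. For $G(y)=1/(1-y)$ this is the ordinary count. Pons
Viver \cite[Sections~6 and~7]{PV26} proved that for
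\begin{equation}\label{eq:kernel}
 G(y)=\frac{1-2y}{(1-2y)^{3/2}-y}
\end{equation}
the total weight is within a factor $30$ of the number of
reticulation-visible networks with $n$ leaves.

Both weighted counts have the form $n!\,\bar A_{n,n-1}$. The only
reticulation rule is $\{\mathsf R,\mathsf R\}\to c_0$, and the other
rules generate a component with one leaf and with outputs $\mathsf R$,
marked by $y$. For $1/(1-y)$ they are the monomials of $S=1+yS$. For
\eqref{eq:kernel} they are the monomials of
\[
 D=\tfrac12(y+D)^2,\qquad
 S_i=1+yS_1+(y+D)\sum_{j=i}^3S_j\quad(i=1,2,3),\qquad G=S_3.
\]
The hypotheses hold with $g=\mathsf R$, since one can graft on every arc
not coloured $\mathsf R$. The only admissible density is one.

In Proposition~\ref{prop:ode} put $y=Z_{\mathsf R}$,
$\chi=\chi_{\mathsf R}$ and $\gamma=\gamma_0\gamma_1$. The Jacobian of
the component equations is a proper principal submatrix of the
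irreducible matrix $H_{\chi Z}$, so its spectral radius is less than one.
These equations therefore take their power series solution, with
$Z_{c_0}=\gamma_0G(y)$, and we may take $\omega=dZ/dy$. The equations in
row $\mathsf R$ become
\[
 \gamma\chi G'(y)=1,\qquad N_{\mathsf R}=\chi\,(y-G/G').
\]
Now $\chi$ increases and $N_{\mathsf R}$ vanishes at both ends. Hence $y$
decreases from the pole $y_1$ of $G$ to the root $y_0$ of $yG'=G$. The
reticulations have total mass $\int\gamma G\chi\,d\chi=1$, so
$\gamma=\int_{y_0}^{y_1}GG''/G'^3\,dy$.

Formula~\eqref{eq:third} gives $\kappa=\frac12\gamma G'\dot\chi^2$.
Differentiating the component equations twice and using the second
equation of \eqref{eq:ode} gives $\sigma^2=\gamma G''\chi\dot\chi$. Thus
\[
 J=(2\gamma)^{-1/3}\int_{y_0}^{y_1}\frac{G''(y)^{2/3}}{G'(y)}\,dy.
\]
For $G=1/(1-y)$ we obtain $y_0=1/2$, $\gamma=1/12$ and $J=3^{1/3}$, in
agreement with \cite{FYZ21}. For \eqref{eq:kernel}, the same formula
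identifies the error term for the total reticulation-visible count in
\cite{PV26} as $(a_1J+o(1))n^{1/3}$.

\section{Further questions}
The next problem is a multiplicative equivalent. When the maximizer is
unique and nondegenerate, we expect a power of $n$ and a constant after
the Airy factor. Proving this would require summing over the block data,
which we have only maximized.

Regularity enters only through the switching in Lemma~\ref{lem:pattern}.
We do not know whether \eqref{eq:main} can fail at an admissible density
which is not regular. It is also open whether the tree-sibling maximizer
is unique at every density. For a general local class, a change of
maximizer would be a phase transition in the structure of a random
network.

\end{document}
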